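# The classification of exceptional quasi-linear webs on $\mathbb P^2_{\mathbb C}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a reduced plane curve of degree $k\ge4$, let $\mathcal W_C$ be its dual web, and let $\mathcal F$ be a foliation on $\mathbb P^2_{\mathbb C}$ other than a pencil of lines. We determine all pairs $(C,\mathcal F)$ for which the $(k+1)$-web $\mathcal W_C\boxtimes\mathcal F$ is exceptional. Pereira and Pirio did this when $C$ is a union of lines. For every other curve we show that either $\mathcal F$ has degree one and the pair lies in one of five explicit series, or $k=4$ and the pair lies in one of two further families. One of these families joins the Hesse pencil to a net of quartics whose general member is smooth, and gives exceptional $5$-webs with two moduli. The proof rests on a criterion for maximal rank in terms of the differential operator $C(\partial)$.

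## Introduction

The rank of a planar $d$-web is the dimension of its space of abelian relations. It is at most $\binom{d-1}2$, and by Abel's theorem this bound is reached by the web $\mathcal W_C$ dual to a reduced plane curve $C$ of degree $d$. A web of maximal rank that is not equivalent to any $\mathcal W_C$ is called *exceptional*. Chern and Griffiths [CG] singled out the determination of the exceptional webs as the fundamental problem of the subject. Much of the interest in flat webs comes from this problem, since maximal rank implies flatness.

Bol's web, the first exceptional example, is *quasi-linear*: it has the form $\mathcal W_C\boxtimes\mathcal F$ with $\mathcal F$ a non-linear foliation. In 2006 Marín, Pereira and Pirio [MPP] obtained quasi-linear examples of every order from curves invariant under a one-parameter group. In 2010 Pereira and Pirio [PP1] classified the exceptional quasi-linear webs on $\mathbb P^2_{\mathbb C}$ for which $C$ is a union of lines, and found four series and thirteen sporadic webs. Their main tool was a criterion for the holomorphy of the curvature along the discriminant. Marín and Pereira [MP], then Bedrouni and Marín [BM], extended that criterion to webs that are not completely decomposable. As far as we know, the classification itself had not been extended to them.

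In this paper we remove the hypothesis on $C$ (Theorem 3.1). Together with [PP1], this solves the problem of Chern and Griffiths for all quasi-linear webs on $\mathbb P^2_{\mathbb C}$. The list contains, besides the webs of [MPP], several families that we have not found in the literature. In particular, a smooth curve occurs only in degree four, and only with the Hesse pencil (Corollary 3.4).

Flatness is only one of the conditions for maximal rank, and we use all of them at once. We show (Theorem 2.1) that the rank is maximal exactly when $C(\partial)$ acts on the first integrals of $\mathcal F$ as an ordinary differential operator $P$. The operator $P$ turns out to be Fuchsian. Outside one case, in which $\mathcal F$ has degree one, its singular points correspond to fibres of a pencil that are unions of lines. We then argue according to the number of these fibres.

## 1. Preliminaries

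### 1.1. Notation

Let $(x:y:z)$ be coordinates on $\mathbb P^2=\mathbb P^2_{\mathbb C}$ and $(\xi:\eta:\zeta)$ the dual coordinates. Functions on $\mathbb P^2$ are viewed as homogeneous functions of degree $0$, and $du=(u_x,u_y,u_z)$. We identify a curve $C$ of the dual plane with its equation, and put $C(\partial)=C(\partial_x,\partial_y,\partial_z)$. The line dual to a point $p$ is written $\check p$.

A *$C$-line* is a line of $\mathbb P^2$ that is a point of $C$. Through a general point pass $k=\deg C$ of them, $p_1,\dots,p_k\in C$. The $p_i$ are local first integrals of $\mathcal W_C$. An *envelope* is the dual curve of a non-linear component of $C$. The $C$-lines and the envelopes are the *characteristic curves*.

Throughout, $\mathcal F$ is a foliation of degree $\ge1$. Its Gauss map is dominant, so $C'(du)\not\equiv0$ for every non-zero form $C'$ and every non-constant first integral $u$. We write $(s)_j=s(s-1)\cdots(s-j+1)$, and $\propto$ means equality up to a non-zero constant.

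### 1.2. Linear webs

The web $\mathcal W_C$ has rank $\binom{k-1}2$. A local biholomorphism between linear webs with at least four foliations is projective [BB, PP2]. Hence, for $k\ge4$, the web $\mathcal W_C\boxtimes\mathcal F$ is exceptional if and only if its rank is maximal.

### 1.3. Pencils

Consider a pencil of curves of degree $n>1$ with irreducible general member. By [Y, Theorem 3.1], at most four of its members are unions of lines. If there are four, they meet transversally in $n^2$ points, and one speaks of a $(4,n)$-net. There is no $(4,2)$-net, the only $(4,3)$-net is that of the Hesse pencil, and there is no $(4,4)$-net [Y, DMWZ]. The non-existence of $(4,n)$-nets for all $n>3$ is announced in [BK]. We do not use it.

## 2. Criterion for the maximality of the rank of quasi-linear webs

Let $\mathcal S$ be the space of first integrals of $\mathcal F$, near a general point, that are killed by $C(\partial)$. It contains the constants.

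**Theorem 2.1.** *Let $C$ be reduced of degree $k\geq2$ and let $u$ be a local first integral of $\mathcal F$. The following are equivalent:*

1. *$\mathcal W_C\boxtimes\mathcal F$ has maximal rank;*
2. *$\dim\mathcal S=k$;*
3. *there is a monic ordinary differential operator $P$ of order $k$ such that, for all $\varphi$,*
$$C(\partial)\,\varphi(u)=C(du)\,(P\varphi)(u).\tag{2.1}$$

The proof uses the following lemma, a form of the classical decomposition into plane waves.

**Lemma 2.2.** *Near a general point, $C(\partial)\psi=0$ if and only if $\psi=\sum f_i(p_i)$ for some holomorphic germs $f_i$.*

*Proof.* Let $v(t)$ parametrize a branch of $C$, and define $t(m)$ by $\langle v(t),m\rangle=0$. The residue formula gives
$$\partial_jf(t(m))=-\frac1{2\pi i}\oint \frac{f'(t)\,v_j(t)}{\langle v(t),m\rangle}\,dt .$$
So $C(\partial)f(t(m))$ is a multiple of $\oint f'(t)\,C(v(t))\langle v(t),m\rangle^{-k}dt=0$.

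Conversely, the symbol of $C(\partial)$ at $m$ is the product of the derivatives along the $k$ lines $p_i$. The lowest homogeneous part of a solution $\psi$ is therefore a combination of powers of the forms $dp_i$. Subtracting and iterating gives formal series $f_i$. The $dp_i^{\,k-1}$ are a basis of the binary forms of degree $k-1$. Hence each $f_i^{(k-1)}$ is a linear expression, with holomorphic coefficients, in lower derivatives of the $f_j$ and derivatives of $\psi$. Along a general line through $m$ this is a regular differential system, so the $f_i$ converge. ∎

*Proof of Theorem 2.1.* By Lemma 2.2 the rank is $\binom{k-1}2+\dim\mathcal S-1$. Write $C(\partial)\varphi(u)=\sum_{j=1}^ka_j\varphi^{(j)}(u)$, with $a_k=C(du)\ne0$. Restriction to a transversal shows that $\dim\mathcal S\le k$. If equality holds, Cramer's rule shows that the $a_j/a_k$ are functions of $u$. The converse is clear. ∎

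In the same way, a non-zero form of degree $j\ge1$ kills at most $j$ independent first integrals. In the rest of this section the rank is maximal.

Let $\mathcal A$ be the finite-dimensional space of tuples $(\psi;f_1,\dots,f_k)$ with $\psi\in\mathcal S$ and $\psi=\sum f_i(p_i)$. The next lemma is close to the work of Fazoli and Pereira [FP], who prove that the abelian relations of any global web are Liouvillian.

**Lemma 2.3.** *The components of the elements of $\mathcal A$ are solutions of a regular singular connection. Thus they continue analytically outside a curve, with moderate growth.*

*Proof.* The space $\mathcal A$ is the solution space of a linear system of finite type over a finite extension $K$ of $\mathbb C(\mathbb P^2)$. Enlarge $K$ so that the differential Galois group $G$ is connected. Let $V_i$ be the space of the components $f_i$, and $G_i$ the image of $G$ in $\mathrm{GL}(V_i)$. The monic equation with solution space $V_i$ has $G$-invariant coefficients, which are therefore algebraic functions of $p_i$.

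For $i\ne j$ the variables $p_i,p_j$ are independent, so the differential fields generated by $V_i$ and $V_j$ are algebraically independent. Comparing transcendence degrees shows that $G\to G_i\times G_j$ is onto. Hence $V_i$ and $V_j$ share no non-trivial irreducible constituent.

On the other hand, a tuple with at most one non-constant $f_i$ is constant. So every non-trivial constituent of $\mathcal A$ occurs in two of the $V_i$. Therefore $G$ is unipotent, and the connection is an iterated extension of trivial ones. ∎

**Lemma 2.4.** *Let $\Gamma$ be an invariant curve of $\mathcal F$.*

1. *If $\Gamma$ is not characteristic and the first integral $u$ is a reduced local equation of $\Gamma$, then $P$ is regular at $u=0$.*
2. *If $\Gamma$ is an envelope and $u$ is as in (1), the exponents of $P$ at $0$ are $0,\frac12,1,2,\dots,k-2$.*
3. *Let $\Gamma=\{z=0\}$ be a point of $C$ of multiplicity $\mu$, with tangent cone $Q(\xi,\eta)$. Suppose that $u=z^ng(x,y)+\cdots$, where $n\neq0$ and $g$ is not a power of a linear form. Then the indicial polynomial $b$ of $P$, defined by $u^kP(u^s)=(b(s)+o(1))u^s$ as $z\to0$, satisfies $b\propto(ns)_{k-\mu}B(s)$, where*
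$$Q(\partial)g^s=B(s)\,Q(d\log g)\,g^s.\tag{2.2}$$
*In particular, $0$ is a multiple root of $b$ if $\mu<k$.*

*Proof.* (1) holds because $C(du)\ne0$ on $\Gamma$.

For (2), use local coordinates $(t,u)$. Two directions of $\mathcal W_C$ differ from that of $\Gamma$ by $\sqrt u$ times a unit, and the others are transverse. So in $C(\partial)$ the coefficient of $\partial_u^k$ has a simple zero on $\Gamma$, and that of $\partial_u^{k-1}\partial_t$ vanishes on $\Gamma$. The leading term of $C(\partial)(u^s\cdot\text{unit})$ is thus governed by a polynomial $(s)_{k-1}(s-s_0)$. The solution $p_1-p_2=\sqrt u\cdot\text{unit}$ gives $s_0=\frac12$.

For (3), take the lowest power of $z$ in (2.1) with $\varphi=u^s$, and note that $Q(d\log g)\ne0$. ∎

## 3. Classification of the exceptional quasi-linear webs

**Theorem 3.1.** *Let $C$ be a reduced curve of degree $k\ge4$ with a non-linear component, and let $\mathcal F$ be a foliation of degree $\ge1$ on $\mathbb P^2$. Then $\mathcal W_C\boxtimes\mathcal F$ is exceptional if and only if, up to a projective transformation, $\mathcal F$ has the first integral $u$ and $C$ has the equation given in one of the following rows.*

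| | $u$ | $C$ |
|---|---|---|
| 1 | $x^ay^b/z^{a+b}$ | $\xi^\alpha\eta^\beta I$, with $\alpha,\beta\in\{0,1\}$ |
| 2 | $x^ay^b/z^{a+b}$ | $(\xi-\eta)\,I$ |
| 3 | $xy/z^2$ | $(\xi^m-\eta^m)\,I$, with $m\ge2$ and $a=b=1$ |
| 4 | $xy/z^2$ | $\xi^{k-1}(c_1\eta+c_2\zeta)+\eta^{k-1}(c_3\xi+c_4\zeta)$ |
| 5 | $(yz-x^2)/z^2$ | $JH$, with $H=1$, $\ \xi$, $\ (k-1)\xi^2-2\eta\zeta\ $ or $\ \xi(k\xi^2-6\eta\zeta)+c_1\eta^3$ |
| 6 | $\dfrac{x^3+y^3+z^3}{xyz}$ | $c_1\xi(\eta^3-\zeta^3)+c_2\eta(\zeta^3-\xi^3)+c_3\zeta(\xi^3-\eta^3)$ |
| 7 | $\dfrac zx+\dfrac zy-\dfrac z{x+y}$ | $\zeta\big(\xi\eta(\xi-\eta)+\zeta^2(c_1\xi+c_2\eta)\big)$ |

*Here $a,b$ are coprime positive integers and the $c_i$ are constants. The form $I$ is a polynomial in $\xi^a\eta^b$ and $\zeta$. The form $J$ is a polynomial in $\eta$ and $\xi^2-4\eta\zeta$.*

**Remark 3.2.** Row 1, and row 5 with $H=1$, are the webs of [MPP]. Rows 3, 4, 6 and 7 specialize to webs of [PP1] when $C$ breaks into lines. For instance, rows 6 and 7 deform the sporadic webs $\mathcal H_5$ and $\mathcal A_5^c$. We do not claim that different rows are inequivalent under non-projective maps.

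**Example 3.3.** The quartics of row 6 are those passing through the twelve lines of the four triangles $T_1,\dots,T_4$ of the Hesse pencil. Since $C(\partial)\log\ell=0$ for every $C$-line $\ell$, the space $\mathcal S$ contains $1$ and the $\log(T_i/T_j)$. So it has dimension $4$.

In row 7 we have $u^2=z^2\big(x^{-2}+y^{-2}+(x+y)^{-2}\big)$. Each of the operators $\zeta\xi\eta(\xi-\eta)$, $\zeta^3\xi$, $\zeta^3\eta$ therefore kills $1,\log u,u,u^2$. Thus rows 6 and 7 have maximal rank.

**Corollary 3.4.** *Let $\mathcal W_C\boxtimes\mathcal F$ be exceptional.*

1. *If $k\ge10$, or if $k\ge5$ and $C$ is not a union of lines, then $\mathcal F$ has degree one.*
2. *If $C$ is smooth, the pair belongs to row 6. The general quartic of that row is smooth. The corresponding $5$-webs have no infinitesimal automorphism and depend on two moduli.*

*Proof.* The four series of [PP1] have $u=xy/z^2$, and its sporadic webs have $k\le9$. This gives (1).

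The curves of the rows other than 6 are singular. The base locus of the net in row 6 consists of the twelve points, and at each of them one of the three generators is smooth. So Bertini's theorem applies. By §1.2, an equivalence preserving the subweb $\mathcal W_C$ is projective, and the Hesse pencil has a finite projective group. Hence there is no infinitesimal automorphism, and each equivalence class meets the net in a finite set. ∎

The rest of the paper proves Theorem 3.1. Section 4 treats the foliations of degree one with a non-linear algebraic leaf. Sections 5 to 7 show that every other pair of maximal rank belongs to row 6 or row 7.

## 4. Foliations of degree one

By the Jordan form, a foliation of degree one with a non-linear algebraic leaf has a first integral $x^ay^b/z^{a+b}$ or $(yz-x^2)/z^2$.

**Proposition 4.1.** *Let $u=x^ay^b/z^c$, with $c=a+b$, and let $C$ be as in Theorem 3.1. Then (2.1) holds exactly for rows 1 to 4.*

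*Proof.* The forms of degree $k$ that kill $\mathcal S$ make up a vector space, stable under the torus that fixes $u$. So (2.1) holds if and only if all weight components of $C$ satisfy it with the same $P$. Such a component is
$$\sum_{j=0}^er_j\,\xi^{\alpha+aj}\eta^{\beta+bj}\zeta^{\gamma+c(e-j)},\qquad r_0r_e\ne0 .$$
It multiplies $u^s$ by a monomial times $\sum r_ju^{-j}b_j(s)$, where
$$b_j=(as)_{\alpha+aj}\,(bs)_{\beta+bj}\,(-cs)_{\gamma+c(e-j)} .$$
Each component therefore satisfies (2.1), and a single component gives row 1. The $b_j$ are linearly independent, as their negative roots show. Hence two components have the same $P$ if and only if they have the same $e$ and proportional families $(r_jb_j)$.

Suppose $e\ge1$. The negative roots of $b_0$ determine $\gamma$. Take two components, with exponents $(\alpha,\beta)$ and $(\alpha-m,\beta+m)$, where $m\geq1$. Comparing the roots of $b_0$ gives
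$$\{i/a:\ \alpha-m\le i<\alpha\}=\{i/b:\ \beta\le i<\beta+m\}.$$
So $(\alpha-m,\beta)$ is a multiple of $(a,b)$, and $a=b=1$ if $m\ge2$. It follows that there are at most two components, and that they are multiples of $\xi^mI$ and $\eta^mI$. Conversely, these two have the same $P$. After rescaling we get rows 2 and 3.

Suppose $e=0$. Then $C$ is a sum of monomials with proportional polynomials $b_0$. They do not all have the same $\gamma$, since $C$ is not a union of lines. An exponent $\gamma\ge2$ is determined by the negative roots, so the values of $\gamma$ are $0$ and $1$. The multiplicity of the root $0$ counts the variables in a monomial, so each monomial has exactly two. Up to symmetry, one of them is $\xi^{k-1}\zeta$. As $C$ is reduced, another is not divisible by $\xi^2$, which forces $a=b=1$. The monomials with $b_0\propto s\,(s)_{k-1}$ are exactly those of row 4. ∎

For the parabolas we shall also need non-reduced forms. Put
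$$k'=k-\tfrac32,\qquad v=\frac\xi\eta,\qquad t=\frac{\xi^2-4\eta\zeta}{4\eta^2},\qquad h_w=\sum_{i\geq0}\frac{(t/k')^i}{i!}\,\partial_v^{2i}v^w .$$

**Proposition 4.2.** *Let $u=(yz-x^2)/z^2$, and let $C=\eta^kc(v,t)$ be any non-zero form of degree $k\ge4$. Then (2.1) holds if and only if $c=R(t)h$, with $R$ a polynomial and $h$ a combination of $h_0,\dots,h_3$. If $P=\partial_u^k$, then $R$ is constant. For reduced $C$ this gives row 5.*

*Proof.* On $z=1$ the covector $du$ has $\eta=1$, $v=-2x$, $t=u$. By the chain rule, the coefficient of $\varphi^{(k-1)}$ in $C(\partial)\varphi(u)$ is $k'c_t-c_{vv}$. So (2.1) implies $k'c_t-c_{vv}=A(t)c$, where $A$ is the second coefficient of $P$.

Let $R(t)$ be the leading coefficient of $c$ in $v$. Then $A=k'R'/R$, and $h=c/R$ satisfies $k'h_t=h_{vv}$. Hence $h$ is a combination of $h_0,\dots,h_w$, where $w=\deg_vh$. As a polynomial in $\xi/\eta$ and $\zeta/\eta$, $h$ has degree exactly $w$. Thus $C=JH$, where $J=\eta^{k-w}R$ and $H=\eta^wh$ are forms.

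For the form $\eta^kh_w$, the coefficient of $\varphi^{(k-j)}$ has weight $w-2j$ in $x$ (weight $1$) and $u$ (weight $2$). It vanishes for $j=1$. So for $w\le3$ only the term in $\varphi^{(k)}$ remains. For $w=4$ there is one more term, $(12/k')\varphi^{(k-2)}$. Indeed
$$\eta^4h_4=\frac{12}{k'^2}\Big(\frac{k^2-3/2}{12}\,\xi^4-(k-1)\xi^2\eta\zeta+\eta^2\zeta^2\Big),$$
and the three monomials contribute $12$, $2(k-1)$ and $(k-1)(k-2)$ respectively.

The form $J$ is invariant under $Z=z\partial_x+2x\partial_y$, which kills $z$ and $u$. So $J(\partial)\varphi(u)=z^{w-k}\varphi_1(u)$, where $\varphi\mapsto\varphi_1$ is an ordinary differential operator of order $k-w$. For $w\le3$, the previous paragraph shows that $C(\partial)\varphi(u)$ is a multiple of $\varphi_1^{(w)}$. This gives (2.1).

Suppose that (2.1) holds with $w\ge4$. The field $Z$ acts as $2\partial_v$ on the forms that kill $\mathcal S$. So we may assume $w=4$, and $\eta^kR$ also kills $\mathcal S$. Then $\varphi_1^{(4)}$ vanishes on $\mathcal S$, and hence so does $\varphi_1''$. This is an equation of order $k-2$, a contradiction.

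Finally, translations in $v$ and $t$ come from projective automorphisms of $\mathcal F$. They reduce $h$ to $h_0$, $h_1$, $h_2$ or $h_3+\text{const}$, which are the four forms $H$ of row 5. ∎

## 5. Reduction to pencils whose singular fibres are unions of lines

From now on $C$ is as in Theorem 3.1 and the rank is maximal. Let $\Lambda$ be the product of the linear factors of $C$, so that $\deg\Lambda\le k-2$. Every point of $C$ has multiplicity less than $k$.

Near a general point of the envelope of a component $C'$, two lines $p_1,p_2\in C'$ are exchanged. The variation of $\psi=\sum f_i(p_i)$ around the envelope is $f(p_1)-f(p_2)$, where $f=f_1-f_2$.

**Proposition 5.1.** *If some element of $\mathcal S$ ramifies along an envelope, then $\mathcal F$ has degree one and a non-linear algebraic leaf.*

*Proof.* We have a non-constant $\psi=f(p_1)-f(p_2)$ in $\mathcal S$. Move $p_1$ along a loop of $C'$, keeping $p_2$ fixed. The variation of $\psi$ is a first integral of $\mathcal F$ that depends only on $p_1$, so it is constant. Thus $\omega=df$ is single-valued, and it is rational by Lemma 2.3.

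By continuation on $C'\times C'$, the function $f(p_i)-f(p_j)$ is a first integral for all $p_i,p_j\in C'$. So there is a vector field $Z$ tangent to $\mathcal F$ with $Zf(p_i)=1$ for all $p_i\in C'$. It is an infinitesimal automorphism of $\mathcal W_{C'}$. It suffices to show that $Z$ is projective, for the envelope is then a leaf.

If $\deg C'\ge4$, this follows from §1.2.

If $\deg C'=3$, let $t$ be the abelian integral, so that $t_1+t_2+t_3=0$. Then $Zt_i=\lambda t_i+\lambda_i$ with $\sum\lambda_i=0$, and these are the values at the $p_i$ of the rational function $dt/\omega$. If $\lambda=0$, this function is constant, hence zero, which is absurd. So $t$ is rational and $C'$ is cuspidal. Then $Z$ is induced by a multiple of $t\partial_t$, which is projective.

If $C'$ is a conic and $\omega$ has no zero, then $1/\omega$ is a holomorphic vector field on $C'$, and $Z$ is projective. Suppose instead that $f=q^j$ in a local coordinate $q$, with $j\ge2$. Then $\psi=q_1^j-q_2^j$. By Lemma 2.4(2), the exponents of $P$ in the variable $\psi$ are $0,1,2,4,\dots,2k-4$. The same operator governs the invariant curve $\Gamma:\ q_1=e^{2\pi i/j}q_2$, of which $\psi$ is a reduced equation. Since $k\ge4$, Lemma 2.4(1),(2) leaves only the case where $\Gamma$ is a $C$-line. The leading coefficient $g$ of $\psi$ along $\Gamma$ tends to $0$ at $q_1=q_2=0$, so it is not the inverse of a linear form. By Lemma 2.4(3) the exponent $0$ is multiple, a contradiction. ∎

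**We assume from now on that no element of $\mathcal S$ ramifies along an envelope.**

**Proposition 5.2.**

1. *The monodromy variations of the elements of $\mathcal S$ are sums of first integrals of the pencils of lines in $\mathcal W_C$. They span a space of dimension at most $k-2$.*
2. *$\mathcal F$ has a rational first integral $u$ with irreducible general fibre. In the variable $u$, the operator $P$ is Fuchsian on $\mathbb P^1$ with integral exponents.*
3. *The fibres of $u$ over the singular points of $P$ are unions of $C$-lines.*

*Proof.* (1) Let $p_1,p_2$ lie on a non-linear component. By assumption $df_1=df_2$ whenever $p_1$ and $p_2$ are brought together, and the two points can be moved independently. So the $df_i$ on that component are germs of one single-valued form, whose trace is single-valued. Hence the variations are sums of functions of the pencils. They are killed by $\Lambda(\partial)$, or are constant if $\Lambda=1$.

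(2) Two pencils define a birational map to $\mathbb P^1\times\mathbb P^1$. So the monodromy group maps onto the product of the monodromy groups of the two corresponding spaces of components. The argument of Lemma 2.3, applied to the tuples supported on the pencils, shows that their monodromy is unipotent. By (1), so is that of $\mathcal S$.

There is therefore a non-constant $\psi\in\mathcal S$ with $d\psi$ rational. In the variable $\psi$, the coefficients of $P$ are rational first integrals. Suppose that they are all constant and that $\mathcal F$ has no rational first integral. A solution $e^{\lambda\psi}$ with $\lambda\ne0$ would be single-valued, hence rational. So $P=\partial_\psi^k$. As $\psi$ is multivalued, the variations span $1,\psi,\dots,\psi^{k-2}$, which contradicts (1). Thus $u$ exists and $P$ has coefficients in $\mathbb C(u)$. It is Fuchsian by Lemma 2.3, and its monodromy is unipotent.

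(3) No envelope is invariant, by Lemma 2.4(2). A non-characteristic component of multiplicity $n$ in a fibre gives the exponent $1/n$, by Lemma 2.4(1). So $n=1$ and $P$ is regular there. ∎

We call the fibres in (3) *singular* and denote their number by $r\ge1$. If $r\le2$, place them over $\infty$ and $0$. Then $P$ is an Euler operator:
$$C(\partial)u^s=b(s)\,C(d\log u)\,u^s.\tag{5.1}$$
If $r=1$, the solutions are polynomials with constant Wronskian, so $b=(s)_k$.

For any $r$, (5.1) holds with $b(s)+o(1)$ in place of $b(s)$ as $u\to0$. Give weights to $x,y,z$ and pass to the dominant parts $u_0$ and $C_0$. If $r\le2$, or if $u\to0$ for these weights, we obtain
$$C_0(\partial)u_0^s=b(s)\,C_0(d\log u_0)\,u_0^s.\tag{5.2}$$

We use this in particular at a point $p=(0:0:1)$. There $u_0=z^{-\sigma}g(x,y)$, where $\sigma=\sigma_p$ is the order of $u$ at $p$. Also $C_0=\zeta^\delta Q(\xi,\eta)$, where $\delta=1$ if $\check p\subset C$ and $\delta=0$ otherwise.

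- If $\sigma\ne0$ and $g$ is not a power of a linear form, then (2.2) holds with $\deg Q=k-\delta\ge3$ and $b=s^\delta B$.
- If $\sigma=\delta=0$ and $g$ is not constant, we pass to the limit in (2.1). The $\varphi(g)$, for $P\varphi=0$, are then all the solutions of degree $0$ of $Q(\partial)$. These are spanned by
$$1,\qquad\log(\ell_i/\ell_j),\qquad(\ell'_i/\ell_i)^e\quad(0<e<\varepsilon_i).\tag{5.3}$$
Here the linear forms $\ell_i$ are the roots of $Q$, the $\varepsilon_i$ are their multiplicities, and $\ell'_i$ is independent of $\ell_i$.

We need four local lemmas.

**Lemma 5.3.** *Let $\chi$ be a homogeneous rational function with poles on lines, killed by $C'(\partial)$. Assume either that $\deg\chi=0$ and $C'$ is reduced, or that $C'$ has no linear factor. Then, in the expansion of $\chi$ along a line $z=0$, the coefficients of the negative powers of $z$ are polynomials in $x,y$.*

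*Proof.* We show that they have no pole at $x=0$, which is an arbitrary point of the line. Expand $\chi$ for $|z|\ll|x|\ll|y|$. Let $\chi_-$ be the finite sum of the terms with negative exponents in both $x$ and $z$. It is also killed by $C'(\partial)$.

Write $C'=\eta^\varepsilon C''$ with $\eta\nmid C''$. Either $\varepsilon=0$, or $\varepsilon=1$ and $\chi_-$ is divisible by $y^2$. So $\chi_-\ne0$ would imply $\partial_y^\varepsilon\chi_-\ne0$. The coefficient of the highest power of $y$ in it would be killed by $C''(\partial_x,0,\partial_z)$. This is impossible, because the monomials with negative exponents in $x$ and $z$ span a free $\mathbb C[\partial_x,\partial_z]$-module. ∎

**Lemma 5.4.** *Let $g(x,y)$ be rational and homogeneous of degree $\sigma\ne0$, not a power of a linear form. Suppose that it satisfies (2.2), with $\deg Q=\mu$. Let $x=0$ be a zero or pole of $g$ of order $c\neq0$, and let $\varepsilon$ be the multiplicity of $\eta$ in $Q$. Then*
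$$B\propto(cs)_{\mu-\varepsilon}\,\big((\sigma-c)s\big)_\varepsilon,$$
*unless $c=\sigma$ and $\varepsilon\ge1$. In that case write $g\propto x^\sigma(1+c'(x/y)^N+\cdots)$ with $c'\ne0$. Then $\varepsilon=1$ and $B\propto s\,(\sigma s+N)_{\mu-1}$.*

*In particular, $0$ is at most a double root of $B$.*

*Proof.* Take the lowest power of $x$ in (2.2). In the exceptional case its coefficient is a multiple of $s(\sigma s+N)_{\mu-\varepsilon}(-N)_\varepsilon$, which must have degree $\mu$. ∎

The next lemma is the form that the barycenter criterion of [PP1, MP, BM] takes here. Put $f=\log u_0$, and let $S$ be the sum of the roots of $b$. The coefficient of $s^{k-1}$ in (5.2) gives
$$\sum_{i,j}(\partial_i\partial_jC_0)(df)\;\partial_i\partial_jf=-2S\,C_0(df).\tag{5.4}$$

**Lemma 5.5.** *Write $C_0=\Delta^\varepsilon C_1$, with $\Delta$ linear or quadratic and $\varepsilon\geq1$. Let $D$ be a curve along which $f$ is holomorphic, $\rho=\Delta(df)$ vanishes and $C_1(df)$ does not. Suppose that $V=(\nabla\Delta)(df)$ is transverse to $D$, and put $V_1=(\nabla C_1/C_1)(df)$. Then $\varepsilon=1$. If $\Delta$ is linear, $V_1$ is tangent to $D$. If $\Delta$ is quadratic, $(\Delta(\partial)f+V_1\rho)/\rho$ is holomorphic along $D$. The same holds for (2.2).*

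*Proof.* Divide (5.4) by $2C_0(df)$. Up to holomorphic terms, the left side becomes
$$\binom\varepsilon2\frac{V\rho}{\rho^2}+\varepsilon\,\frac{\Delta(\partial)f+V_1\rho}{\rho},$$
where $\Delta(\partial)f$ is omitted if $\Delta$ is linear. If $\varepsilon\ge2$, the first term has a pole of higher order than the second. ∎

**Lemma 5.6.** *In Lemma 5.4, suppose that $\mu\ge3$ and that the roots of $B$ are integers.*

1. *If $g$ is a product of $\sigma\ge3$ distinct linear forms, then each of them is a simple root of $Q$, and $B=s\,(s)_{\mu-1}$.*
2. *Suppose that $\sigma=-1$, that $g$ has $m\ge2$ poles, all simple, and that $B$ has no negative root. Then $\mu=3$. Either $m=2$ and $B=s^2(s-1)$, or $B=(s)_3$ and $g=\frac1x+\frac1y-\frac1{x+y}$ in suitable coordinates.*

*Proof.* (1) By Lemma 5.4, all factors of $g$ have the same $\varepsilon\le1$. Suppose $\varepsilon=0$. The map $(g_x:g_y)$ has degree $\sigma-1\ge2$. Take a root of $Q$, say $Q=\eta^eQ_1$ with $\eta\nmid Q_1$. Each of its preimages is a line $D$ on which $g_y=0$ and $g\ne0$. By Euler's identity, $\partial_y$ is transverse to $D$. By Lemma 5.5, $e=1$ and $D$ is spanned by $\nabla Q_1(1,0)$. So the map is totally ramified over $\mu\ge3$ points, which contradicts the Riemann–Hurwitz formula.

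(2) At each pole, Lemma 5.4 gives $\varepsilon=1$ and $B\propto s(N-s)_{\mu-1}$. At each zero it gives $\varepsilon\le1$ and $c=1$. So either $B=(s)_\mu$, $N=\mu-1$ and $m\le\mu$, or $B=s(s)_{\mu-1}$, $N=\mu-2$ and $2m-1\le\mu$.

The second derivative of $1/g$ has as numerator a non-zero form of degree $3m-6$. This form vanishes to order $N-1$ at each pole of $g$. Hence $m(N-1)\le3m-6$, which leaves only $(\mu,m,N)=(3,3,2)$ and $(3,2,1)$. In the first case write $g=\sum1/\ell_i$. The condition $N=2$ says that $\ell_1+\ell_2+\ell_3=0$. ∎

## 6. Pencils with at least two singular fibres

**Proposition 6.1.** *If $r\ge3$, the pair $(C,\mathcal F)$ belongs to row 6.*

*Proof.* **i.** *All exponents are non-negative.* At a base point the singular fibres have coprime tangent cones. As there are at least three, they have the same multiplicity, so $\sigma=0$ there.

Place two singular fibres over $0$ and $\infty$. Let $z=0$ be a line of multiplicity $n$ in the first one, and write $u=z^ng+\cdots$. Then $g$ has degree $-n$ and a pole of order $n$ at each base point of the line. There are at least two such points, since $\mathcal F$ is not a pencil of lines. So $g$ has a zero, of some order $c$. Lemmas 2.4(3) and 5.4 give
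$$b\propto(ns)_{k-\mu}\,(cs)_{\mu-\varepsilon}\,(-(n+c)s)_\varepsilon .$$
Integrality forces $\varepsilon\le1$, which proves the claim.

**ii.** *Some base point has $\delta=0$.* Otherwise every line of a singular fibre is a point of the curve $\Lambda=0$. For $\psi\in\mathcal S$, the function $\chi=\Lambda(\partial)\psi$ is then rational, by Proposition 5.2(1), and it has degree $-\deg\Lambda$. Along each of these lines, $\psi$ is a polynomial in $\log z$ with holomorphic coefficients, and one factor of $\Lambda(\partial)$ is tangent to the line. So the poles of $\chi$ have order less than $\deg\Lambda$.

Apply Lemma 5.3 with $C'=C/\Lambda$. The polar coefficients of $\chi$ are polynomials of negative degree, so they vanish, and $\chi=0$. Thus $\Lambda(\partial)$ kills $\mathcal S$, which is impossible.

**iii.** At such a base point, (5.3) and step i show that $Q$ has $k$ simple roots, and that the solutions of $P$ are spanned by $1$ and the $\log(\ell_i/\ell_j)$. Their derivatives are algebraic functions of $u$ with unipotent monodromy, so they are rational. Their ratios generate $\mathbb C(y/x)$, so $g$ has degree one as a map of $\mathbb P^1$. Hence $r=k$, and $b=s\,(s)_{k-1}$ at each singular point. By §1.3, $k=4$ and the singular fibres form a $(4,n)$-net.

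**iv.** *No three lines of a singular fibre are concurrent.* Suppose that $\sigma\ge3$ of them meet at $p$. By Lemma 5.6(1), $\delta=0$ and the factors of $g$ are roots of $Q$. Moreover $Q(\partial)$ kills $g$ and $g^2$.

If $\sigma=3$, take $g=x^3+y^3$, so that $\xi^3-\eta^3$ divides $Q$. But $(\partial_x^3-\partial_y^3)g^2=108(x^3-y^3)$ is not killed by a linear form.

So $\sigma=4$. The equation $Q(\partial)g=0$ says that $g$ is equianharmonic. We may take $g=x^4+xy^3$ and $Q=\eta(\xi^3-\eta^3)$. Replace $u$ by a local first integral $u+O(u^2)$ such that $u^2$ and some $u+O(u^3)$ lie in $\mathcal S$. Write
$$u=g\,(1+q_1+q_2+\cdots)\ \text{ on }z=1,\qquad C=Q+\textstyle\sum_{j=1}^4\zeta^jC_j ,$$
with $q_j$ a form of degree $j$. A change of $z$ gives $q_1=0$. Let $j$ be least with $(q_j,C_j)\ne0$. Then $j\le4$, because $C\ne Q$. Putting $T_sq=Q(\partial)(g^sq)$, we have
$$s\,T_sq_j+(-4s)_j\,C_j(\partial)g^s=0\qquad(s=1,2).$$
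These equations split according to the degree in $y$ modulo $3$.

- For $j=1$: no non-zero cubic kills $g^2$.
- For $j=2$: we find $T_2x^2=900x^4y^2+144xy^5$, $\ T_2(xy)=456x^6+120x^3y^3+42y^6$ and $T_2y^2=432x^5y-1080x^2y^4$. They are not proportional to $\partial_x\partial_yg^2$, $\partial_x^2g^2$ and $\partial_y^2g^2$ respectively.
- For $j=3$: we have $T_2(xy^2)\ne0$, and the equation for $s=2$ leaves only $q=x^2y$ and $q=2x^3-y^3$. For these, $(T_1q,T_2q)$ equals $(24\,\partial_xg,\ 84\,\partial_xg^2)$ and $(144\,\partial_yg,\ 504\,\partial_yg^2)$. The ratio of the constants is $7/2$, whereas the equations require $3$.
- For $j=4$: we must have $C_4\ne0$, and the relevant component of $q_4$ is a multiple of $q=y^4-8x^3y$. Then $(T_1q,T_2q)=(-1512\,g,\ -7560\,g^2)$. The ratio is $5$, whereas the equations require $33/7$.

Each case is contradictory.

**v.** Let $\ell,\ell'$ be lines of the same singular fibre. We claim that $C(\partial)(\ell^2\ell'^2)=0$. This is clear if $\ell=\ell'$, or if $\delta=1$ at their intersection. Otherwise it is (2.2) with $g=\ell\ell'$ and $s=2$.

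So the $\ell^2$ span an isotropic subspace for the pairing $(q,q')\mapsto C(\partial)(qq')$ on the six-dimensional space of quadratic forms. As $C$ is not a binary form, this pairing has rank at least $3$, by Macaulay's bound on Hilbert functions. Its isotropic subspaces therefore have dimension at most $4$. By step iv, any five of the $\ell^2$ are independent. Hence $n\le4$. By §1.3, $\mathcal F$ is the Hesse pencil, and $C$ passes through its twelve lines. ∎

**Proposition 6.2.** *If $r=2$, then either $u=xy/z^2$ up to equivalence, or the pair belongs to row 7.*

*Proof.* Here $u=\prod\ell_i^{n_i}$, the lines are not all concurrent, and $\sigma_p=\sum_{\ell_i(p)=0}n_i$. By Proposition 5.2(1), $b\ne s^k$. Inverting $u$ if necessary, we may assume that $b$ has a positive root $j$.

Apply Lemma 5.3 to $u^j$. The leading coefficient $G$ of $u$ along a polar line of order $n$ is a polynomial of degree $n$, and its order at $p$ is $\sigma_p+n$. So $-n\le\sigma_p\le0$ on this line. If $\sigma_p=0$ at one of its points, then $\sigma_p=-n$ at all the others.

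If $b$ had a negative root, the symmetric statement would hold on the zero lines. Then $\sigma$ would vanish wherever a zero line meets a polar line, and all the lines would be concurrent. So $b$ has no negative root.

**i.** *There is one polar line*, of order $n\ge2$. By Lemma 2.4(3) it has multiplicity $k-1$ on $C$. At a zero of $G$ of order $c$, Lemma 5.4, applied to the pole of the initial form of $u$, gives $B\propto(-ns)_{\mu-\varepsilon}(cs)_\varepsilon$ with $\mu\ge3$. So $\varepsilon\ge2$ and $c=1$. Thus $G$ is reduced.

If $n=2$, then $u=xy/z^2$. If $n\ge3$, Lemma 5.6(1) applied to $G$ shows that $s^3$ divides $b$. Then $\delta=1$ at the intersection $p$ of two zero lines, by Lemma 5.4. The curve $C-\check p$ has degree $k-1$ and a point of multiplicity $k-1$. So $C$ is a union of lines, a contradiction.

**ii.** *There are several polar lines.* If any two of them met at a point with $\sigma=0$, they would all pass through one point, and so would the zero lines. So two of them meet at a point $p$ with $\sigma<0$. Apply Lemma 5.4 at $p$. A pole of order $n$ satisfies one of the following:

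- $n=-\sigma$, and then $\varepsilon=1$ and $n=1$;
- $n>-\sigma$, and then $\varepsilon\ge\mu-1$.

There cannot be two poles of the second type. One pole of each type would exhaust the roots of $Q$ and make $0$ a double root of $B$. But $g$ has a zero, which would then have $\varepsilon=0$ and make the root $0$ simple. So $\sigma=-1$ and all the poles are simple. By Lemma 5.6(2), $k=4$ and $\check p\subset C$.

Suppose $b=s^3(s-1)$. Then every intersection point of the $\ell_i$ has $\delta=1$. This follows from Lemma 5.4 if $\sigma\ne0$, and from (5.3) if $\sigma=0$, since $\log^2u\in\mathcal S$. There are at least three such points, whereas $\deg\Lambda\le2$.

So $b=s^2(s-1)(s-2)$ and $g=\frac1x+\frac1y-\frac1{x+y}$. A polar line not through $p$ would meet the three others in three points, at least two of them with $\sigma<0$. These would give two more linear components of $C$. Hence there is no such line, and $u=zg$.

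Each term $\zeta^jC_j(\xi,\eta)$ of $C$ kills $1,\log u,u,u^2$, because these functions are stable under rescaling of $z$. We have $C_0=0$ since $\check p\subset C$, and $C_4=0$ because of $\log u$. The function $u^2$ forces $C_1$ and $C_2$ to vanish at the three polar lines. So $C_2=0$ and $C_1$ is a multiple of $\xi\eta(\xi-\eta)$. It is non-zero since $C$ is reduced. This is row 7. ∎

## 7. Pencils with one singular fibre

**Proposition 7.1.** *If $r=1$, then $u=(yz-x^2)/z^2$ up to equivalence.*

Here $b=(s)_k$. By Lemma 5.3, $u$ is, up to a constant, the sum of its principal parts along its polar lines. Each principal part is a polynomial in the affine coordinates of the complement of its line.

Let $\Gamma=\{z=0\}$ be a polar line, of order $n$ and of multiplicity $\mu$ on $C$. By Lemma 2.4(3) we may assume $u=X^n+O(z^{1-n})$, where $X=x/z$ and $Y=y/z$. Expand $u$ in powers of $z$, and each coefficient at $y=\infty$, so that $u=\sum c_{ij}X^iY^j$. We say that $\Gamma$ is of the *first kind* if no positive power of $Y$ occurs, that is, if $u$ has order $\ge0$ at $(0:1:0)$. Otherwise it is of the *second kind*.

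**Lemma 7.2.** *If $\Gamma$ is of the second kind, then $k=4$, $\mu=3$, and the principal part along $\Gamma$ is $X^2+cY+c'X$ with $c\ne0$.*

*Proof.* Let $\kappa=\min_{j>0}(n-i)/j>1$, the minimum being taken over the terms of $u$. Give $X,Y$ the weights $1,\kappa$. The dominant part of $u$ is a Laurent polynomial $u_0$, with extreme terms $X^n$ and $X^aY^m$, where $m\ge1$.

The monomials $\xi^\alpha\eta^\beta\zeta^\gamma$ of $C_0$ are those of $C$ of least weight $W=\alpha+\kappa\beta$. Since $\eta^2\nmid C$,
$$W\le k-1+\kappa.\tag{7.1}$$
So $C_0$ contains neither $\eta^k$ nor $\xi\eta^{k-1}$. It does not contain $\zeta^k$, because $\Gamma\in C$. Near $x=0$ write
$$u_0\propto X^aY^m(1+c\tau+\cdots),\qquad\tau=X^p/Y^q,\quad p=\kappa q,\quad1\le q\le m,\quad c\ne0 .$$

**i.** *Case $a\ne0$, $a+m\ne0$.* Take the monomial of $C_0$ with the largest $\alpha$. The lowest power of $x$ in (5.2) gives $(as)_\alpha(ms)_\beta(-(a+m)s)_\gamma\propto(s)_k$. So this monomial is $\xi^k$, and $a=1$.

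Write $C_0=\xi^k+c'\xi^{k-p}\eta^q\zeta^{p-q}+\cdots$, where $q\le m$ is now least with $(c,c')\ne0$, and $c'=0$ if $p>k$. The next term of (5.2) gives
$$c\,s\,(s+p)_k+c'\,(s)_{k-p}\,(ms)_q\,(-(m+1)s)_{p-q}=0\qquad(s=1,\dots,k-1).$$
The value $s=k-1$ shows that $cc'\ne0$. Therefore the function
$$R(s)=\prod_{l=1}^{p}(s+l)\Big/\prod_{l=1}^{p-1}(s+\theta_l)$$
takes a single value at the integers of $[\max(1,k-p),\,k-1]$. Here the $\theta_l$ are the numbers $-i/m$ for $0<i<q$ and $i/(m+1)$ for $0\le i<p-q$, in increasing order. They satisfy $-1<\theta_l<l$.

If $p=2$, then $R=(s+1)(s+2)/s$, and $R(k-2)=R(k-1)$ forces $k=3$. If $p\ge3$, the interval contains three integers. But
$$(s+p)\frac{R'}R=1-\sum_{l<p}\frac{(l-\theta_l)(s+p)}{(s+l)(s+\theta_l)}$$
is strictly increasing for $s\ge1$. This contradicts Rolle's theorem.

**ii.** *Case $a+m=0$.* Take again the largest $\alpha$. If $\gamma=0$, we get $(-ms)_\alpha(ms)_\beta\propto(s)_k$, so the monomial is $\eta^k$, which is excluded. If $\gamma\ge1$, then $C_0(\partial)$ kills $(y/x)^{ms}$, and we get
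$$s\,(p-ms)_\alpha\,(ms-q)_\beta\propto(s)_k .$$
Hence $\gamma=1$ and $m=q=1$. After rescaling, $u_0=X^n+Y/X$ and $\kappa=p=n+1$. By (7.1), $\alpha\ge1$. So $p=k-1$ and $n=k-2\ge2$, and (7.1) then gives $\beta\le1$. Thus $C_0\propto\xi^n\eta\zeta$ or $C_0\propto\zeta(\xi^{n+1}+c'\eta\zeta^n)$. Now
$$\partial_zu_0^3\propto x^{3n}z^{-3n-1}+2x^{2n-1}y\,z^{-2n-1}+x^{n-2}y^2z^{-n-1}.$$
This is not killed by $\xi^n\eta$. For it to be killed by $\xi^{n+1}+c'\eta\zeta^n$, we would need both $|c'|=n$ and $|c'|=(n-1)/2$.

**iii.** *Case $a=0$, $p\ge3$.* Take the monomial of $C_0$ with the smallest $\alpha$. Divide (5.4) by $C_0(df)$ and let $x\to0$. The other monomials contribute nothing in the limit. The term $\alpha(\alpha-1)f_{xx}/f_x^2$ must stay bounded, so $\alpha\le1$. The limit is then
$$k(k-1)m=\beta(\beta-1)+2\alpha q\beta-\gamma(\gamma-1)-2\alpha(p-q)\gamma .$$
As $q\le m$, the monomial is $\eta^k$ or $\xi\eta^{k-1}$. Both are excluded.

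**iv.** *Case $a=0$, $p=2$.* Now $\kappa=2$, $n=2m$ and
$$u_0=(y/z)^mU(\tau),\qquad\tau=\frac{x^2}{yz},\qquad\deg U=m,\qquad U(0)U'(0)\ne0 .$$
With $\lambda=\tau U'/U$ we have $df=\big(2\lambda/x,\ (m-\lambda)/y,\ -(m+\lambda)/z\big)$. The irreducible factors of $C_0$ are coordinates and conics $\xi^2-4\theta\eta\zeta$. We suppose $m\ge2$ and derive a contradiction.

Consider a conic on which $u_0$ vanishes, to order $e$. Apply the factors of $C_0(\partial)$ to $u_0^s$ one at a time, starting with the dual conic if it is a factor. The leading coefficient along the conic vanishes at $s=1/(2e)$ if the dual conic is a factor, and is proportional to $(es)_k$ otherwise. So $U$ has simple zeros, and none of these conics is dual to a factor of $C_0$.

*(a) Suppose that $C_0(df)\neq0$ on $y=0$.* Put $y=0$ in (5.2). Then $(s)_k$ is a combination, with polynomial coefficients, of the products $(ns-2\beta)_\alpha(\beta-ns)_\gamma$, where $\alpha=W-2\beta$ and $\gamma=k-W+\beta$. If $W\le k-2$, they all vanish at $ns=-1$. If $k-1\le W\le k+1$, they all vanish at $ns=2$. Since $n\ge4$, neither gives a root of $(s)_k$. So one of the factors $\eta$ or $\xi^2-4\theta\eta\zeta$ of $C_0$ vanishes on $df$ along $y=0$.

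*(b) The factor $\eta$.* Write $C_0=\eta^\varepsilon C_1$ with $\varepsilon\geq1$ and $\eta\nmid C_1$. Since $U'(0)\ne0$ and $m\ge2$, the polynomial $mU-\tau U'$ has a zero $\tau_1\ne0$. So $f_y$ vanishes on the conic $\tau=\tau_1$. By Lemma 5.5, $\varepsilon=1$ and $V_1\tau=0$ there.

Suppose that $f_y$ also vanishes on $y=0$. Then $V_1$ is tangent to that line, so the monomial $\partial_\eta C_1|_{\eta=0}$ is zero. Writing $C_1|_{\eta=0}\propto\xi^\alpha\zeta^\gamma$, we get $V_1\log\tau=(2\alpha+\gamma)/2m\ne0$ on $\tau=\tau_1$. This is a contradiction.

*(c) A conic factor.* Rescale $x$ so that the factor is $\Delta=\xi^2-4\eta\zeta$, and write $C_0=\Delta^\varepsilon C_1$ with $\Delta\nmid C_1$. Put $T=\tau(1-\tau)U'^2+m^2U^2$ and $\rho_1=T/U^2$. Then
$$\rho=\frac{4\tau}{x^2}\,\rho_1,\qquad\Delta(\partial)f=\frac{4\tau}{x^2}\cdot\frac{\tau\rho_1'}{2\lambda}.$$
At a zero of $T$ we have $UU'\ne0$, $\tau\ne0,1$ and $\tau=\lambda^2/(\lambda^2-m^2)$. Also $V\log\tau=8\lambda(1-\tau)/x^2\neq0$.

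The functions $\xi\partial_\xi C_1/C_1$, $\eta\partial_\eta C_1/C_1$, $\zeta\partial_\zeta C_1/C_1$ are constant on $\Delta=0$. Call their values $E_1,E_2,E_3$. Their sum is $\deg C_1\geq0$. At a zero of $T$, Lemma 5.5 gives $\varepsilon=1$ and
$$\frac{E_1+\frac12}\lambda+\frac{E_2}{\lambda-m}+\frac{E_3}{\lambda+m}=0 .$$
So, for every conic factor, $T$ has at most two distinct zeros. Moreover $U'$ divides $T'$ and is prime to $T$.

Now let $\Delta$ be the factor for which $\rho$ vanishes on $y=0$. Along that line $V$ is transverse and $\Delta(\partial)f/\rho$ is bounded. So Lemma 5.5 gives $\varepsilon=1$ and $E_2=0$. Then $T$ has at most one zero. As $\deg U'\ge1$, $T$ is constant.

Any other conic factor $\xi^2-4\theta\eta\zeta$ corresponds to the polynomial $\theta T+(1-\theta)\tau U'^2$, of degree $2m-1$. It has at most two distinct zeros, is prime to $U'$, and has derivative divisible by $U'$. This forces $m=2$, and $\theta$ is then determined by the unique non-zero critical value of the cubic $\tau U'^2$. Together with (b), this shows that $C_1$ has degree at most $2$ in $\eta$.

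Since $T$ is constant, $\Delta(\partial)u_0=0$ and $\Delta(du_0)\propto y^{n-1}z^{-n-1}$. Thus (5.2) becomes
$$C_1(\partial)\big(y^{n-1}z^{-n-1}u_0^s\big)=(s)_{k-2}\,C_1(df)\,y^{n-1}z^{-n-1}u_0^s .$$
Take the monomial of $C_1$ with the largest $\beta$, so that $\beta\le2<n-1$. It contributes a term in $y^{n-1-\beta}$, with coefficient proportional to $(ns)_\alpha(-ns-n-1)_\gamma$. Hence $\beta=0$, and this coefficient is proportional to $(s)_{k-2}$. That is impossible, since $\alpha+\gamma=k-2\ge2$ and $n\ge4$.

**v.** We conclude that $u_0=X^2+cY$. By Proposition 4.2, $C_0\propto\eta^kh_w$ with $w\le3$, in suitably scaled coordinates. So $W=2k-w$, and (7.1) gives $k=4$ and $W=5$. Every monomial of $C$ then has $\alpha+\beta\ge3$, so $\mu=3$. ∎

*Proof of Proposition 7.1.* A reduced quartic has at most one triple point. So at most one polar line is of the second kind. It suffices to show that none is of the first kind.

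Suppose that $\Gamma$ is of the first kind. Write $u=F(X)+z^{N-n}h(x,y)+\cdots$, where $h$ is the first coefficient that depends on $y$. It is bounded as $y\to\infty$, so it has a pole at a point $p\ne(0:1:0)$ of $\Gamma$. We may take $p=(1:0:0)$ and $h\sim x^ay^{-j}$ there. Let $\alpha\le\infty$ be the order of $C(\xi,0,1)$ at $\xi=0$, and take the lowest power of $z$ in (5.1).

- If $\alpha<N+\mu$, we get $(ns)_\alpha(-ns)_{k-\alpha}\propto(s)_k$. So $n=1$, $\alpha=k$ and $N\ge2$.
- If $\alpha\ge N+\mu$, the most polar term at $y=0$ gives $s\,(N-ns)_{k-\mu}(ns-n+a)_e\propto(s)_k$ for some $e$. As $k\ge4$, two of these roots differ by $1/n$, so $n=1$. If $N=1$, then $k-\mu=1$, because $0$ is a simple root.

So every line of the first kind is a simple pole, and $N=1$ implies $\mu=k-1$.

Another polar line passes through $p$. The principal part $x/z$ has a pole at $p$, and principal parts along different lines cannot cancel. So $\sigma_p<0$. It follows that each line of the first kind through $p$ contributes a simple pole to the initial form of $u$ at $p$, when $\sigma_p=-1$. By Lemma 7.2, a line of the second kind contributes a pole of order $1$ or $2$.

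If $\sigma_p=-1$, Lemma 5.6(2) gives $\delta=1$. Then $0$ is a multiple root of $b$, which is false. Otherwise the line of the second kind contributes a double pole at $p$. Then $k=4$ and $N=1$, so $\Gamma$ is a second triple point of $C$. This is again a contradiction.

Hence there is a single polar line, and $u=X^2+cY+c'X+c''$ with $c\ne0$. ∎

*Proof of Theorem 3.1.* By §1.2 and Theorem 2.1, the web is exceptional if and only if (2.1) holds. The rows of the table satisfy it, by Propositions 4.1 and 4.2 and Example 3.3. Conversely, suppose that it holds. By Propositions 5.1, 6.1, 6.2 and 7.1, either the pair belongs to row 6 or row 7, or $\mathcal F$ has degree one and a non-linear algebraic leaf. In the latter case Propositions 4.1 and 4.2 give rows 1 to 5. ∎

**Remark 7.3.** Theorem 2.1 also holds when $\mathcal F$ is only a germ of non-linear foliation. The classification does not, as the webs on complex tori in [PP1] show. We have not determined the exceptional webs $\mathcal W_C\boxtimes\mathcal F$ for germs $\mathcal F$.

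## References

[BB] W. Blaschke, G. Bol, *Geometrie der Gewebe*, Springer, 1938.

[BK] A. Bassa, A. U. Ö. Kişisel, *The only complex 4-net is the Hesse configuration*, arXiv:2002.02660.

[BM] S. Bedrouni, D. Marín, *A criterion for the holomorphy of the curvature of smooth planar webs and applications to dual webs of homogeneous foliations on $\mathbb P^2_{\mathbb C}$*, arXiv preprint, 2022.

[CG] S.-S. Chern, P. Griffiths, *Corrections and addenda to our paper "Abel's theorem and webs"*, Jahresber. Deutsch. Math.-Verein. 83 (1981).

[DMWZ] C. Dunn, M. Miller, M. Wakefield, S. Zwicknagl, *Equivalence classes of Latin squares and nets in $\mathbb{CP}^2$*, Ann. Fac. Sci. Toulouse Math. 23 (2014); arXiv:math/0703142.

[FP] G. Fazoli, J. V. Pereira, *Abelian relations are Liouvillian*, arXiv:2609.21007.

[MP] D. Marín, J. V. Pereira, *Rigid flat webs on the projective plane*, Asian J. Math. 17 (2013).

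[MPP] D. Marín, J. V. Pereira, L. Pirio, *On planar webs with infinitesimal automorphisms*, in *Inspired by S. S. Chern*, World Scientific, 2006.

[PP1] J. V. Pereira, L. Pirio, *The classification of exceptional CDQL webs on compact complex surfaces*, Int. Math. Res. Not. (2010); arXiv:0806.3290.

[PP2] J. V. Pereira, L. Pirio, *An invitation to web geometry*, Springer, 2015.

[Y] S. Yuzvinsky, *A new bound on the number of special fibers in a pencil of curves*, Proc. Amer. Math. Soc. 137 (2009); arXiv:0801.1521.
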